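\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}

\title[Super-linear absorption by doubling]{A doubling argument for reaction
diffusion equations with super-linear absorption: short proofs of universal
bounds, uniqueness and boundedness of stationary solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semilinear parabolic equations, absorption, universal bounds,
Keller--Osserman condition, uniqueness, stationary solutions}
\subjclass[2020]{35K15, 35K57, 35B45}

\begin{document}

\begin{abstract}
Let $L$ be a second order elliptic operator on $\R^n$. Pinsky proved that all
nonnegative solutions of $u_t=Lu+f(x,u)$ lie below a single function $M(x,t)$
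when $f$ tends to $-\infty$ at a certain barely super-linear rate. We give a
short proof in which the only test function is a paraboloid. A solution which
reaches the height $2^j$ must reach the height $2^{j+1}$ within a distance
$r_j$, and the growth hypothesis says that $\sum r_j<\infty$. No singular
supersolution, auxiliary differential equation or comparison theorem is needed.
The same estimate, rescaled, gives Pinsky's uniqueness theorem for the Cauchy
problem. We also shorten the proof of his theorem relating uniqueness to the
boundedness of stationary solutions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note concerns the Cauchy problem
\[
\begin{aligned}
&u_t=Lu+f(x,u),\quad u\ge0,\quad\text{in }\R^n\times(0,\infty);\\
&u(x,0)=g(x),\quad x\in\R^n,
\end{aligned}\tag{1.1}
\]
where $0\le g\in C(\R^n)$ and
\[
L=\sum_{i,j=1}^n a_{ij}(x)\partial_i\partial_j+\sum_{i=1}^n b_i(x)\partial_i .
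\]
The coefficients are locally H\"older continuous, the matrix $a(x)$ is positive
definite at each point, and $f$ is locally Lipschitz on $\R^n\times[0,\infty)$.
Solutions are classical: they are continuous for $t\ge0$ and of class $C^{2,1}$
for $t>0$. Their growth as $|x|\to\infty$ is unrestricted.

Our main purpose is to give a simpler proof of Pinsky's universal bound
\cite[Theorem 1]{P}. His other theorems then follow with little further work,
so we prove them too. Theorems and hypotheses are labeled as in the arXiv
version of \cite{P}.

Write $\log^{(i)}$ for the $i$-fold logarithm. For an integer $m\ge0$ and
$\epsilon>0$, set
\[
\ell(s)=\Big(\prod_{i=1}^m\log^{(i)}s\Big)\big(\log^{(m+1)}s\big)^{1+\epsilon/2}.
\tag{1.2}
\]
With $F_R(s)=\sup_{|x|\le R}f(x,s)$, the hypotheses are that for every $R>0$,
\[
\sup_{s>0}F_R(s)<\infty;\tag{F-1}
\]
\[
\lim_{s\to\infty}\frac{F_R(s)}{s\,\ell(s)^2}=-\infty,\quad
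\text{for some $m$ and $\epsilon$, which may depend on $R$.}\tag{F-2}
\]

\begin{theorem}
Under (F-1) and (F-2), there is a continuous function $M$ on
$\R^n\times(0,\infty)$, independent of $g$, such that $u\le M$ on
$\R^n\times(0,\infty)$ for every solution $u$ of (1.1).
\end{theorem}

\begin{remark}
The exponent in (F-2) is sharp; see \cite[Example 1]{P}. All that our proof of
Theorem 1 requires of $L$ is that $a$ be nonnegative definite and that $a$ and
$b$ be locally bounded. It requires no regularity of $f$.
\end{remark}

The remaining results involve the stationary equation
\[
LW+f(x,W)=0,\quad W\ge0,\quad\text{in }\R^n,\tag{1.3}
\]
and the functions
\[
F(s)=\sup_{x\in\R^n}f(x,s),\qquad
G(s)=\sup_{x\in\R^n}\,\sup_{r\ge0}\big(f(x,r+s)-f(x,r)\big).
\]
(The functions called $G$ and $H$ in \cite{P} both equal this $G$.) Let
(F-1$'$) and (F-2$'$) denote (F-1) and (F-2) with $F$ in place of $F_R$. The
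other hypotheses are as follows.
\begin{itemize}
\item[(F-3)] $f(x,0)=0$ for all $x$, and $F$ is locally Lipschitz on
$[0,\infty)$.
\item[(F-4a)] $G$ is locally Lipschitz on $[0,\infty)$, $G(s)<0$ for large $s$,
and $\int^\infty ds/(-G(s))<\infty$.
\item[(F-4b)] (F-1$'$) and (F-2$'$) hold with $G$ in place of $F$, and
\[
\limsup_{s\downarrow0}G(s)/s<\infty.\tag{1.4}
\]
\item[(L-1)] For some $C>0$, $a(x)\le C(1+|x|^2)I$ and $|b(x)|\le C(1+|x|)$ on
$\R^n$.
\end{itemize}

\begin{remark}
Condition (1.4) is not printed in (F-4b) in \cite{P}, but the proof there uses
it when the first inequality of \cite[(3.1)]{P} is applied to $H$. It cannot be
omitted: Example 1 at the end of Section 3 shows that the second assertion of
Theorem 3 would then be false. If each $f(x,\cdot)$ is concave and (F-1$'$),
(F-2$'$) and (F-3) hold, then $G=F$, so (F-4a) and (F-4b) are automatic.
\end{remark}

\begin{theorem}
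Let (F-1$'$), (F-2$'$), (F-3) and (F-4a) hold, and let $c_0$ be the largest
zero of $G$. If (1.1) with $g=0$ has no solution other than $u\equiv0$, then
$W\le c_0$ for every solution $W$ of (1.3).
\end{theorem}

\begin{theorem}
Under (F-1$'$), (F-2$'$), (F-3) and (L-1), problem (1.1) with $g=0$ has no
solution other than $u\equiv0$. If (F-4b) holds as well, then (1.1) has exactly
one solution for every continuous $g\ge0$.
\end{theorem}

\begin{theorem}
Under (F-2$'$) and (L-1), every solution of (1.3) is bounded.
\end{theorem}

In \cite{P}, Theorem 4 also assumes (F-1$'$), (F-3) and (F-4a), and the removal
of (F-4a) is listed as an open problem. Theorem 5 of \cite{P} is obtained by
combining Theorems 2 and 3 in the case $c_0=0$.

We now compare the proofs with earlier ones. Bounds of this type originate with
Keller \cite{Ke} and Osserman \cite{O}, and problem (1.1) with a power
nonlinearity was studied by Engl\"ander and Pinsky \cite{EP}. In \cite{P},
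Theorem 1 is proved by comparison with the sum of an iterated exponential which
blows up on a sphere and a solution of an ordinary differential equation which
starts from $+\infty$. Concavity of a majorant of $f$ is used to handle the
sum. Theorem 3 needs a second supersolution, for which five terms must be
estimated in two regimes, uniformly in the radius. Both computations depend on
$m$ and are written out for $m=0$. For $L=\Delta$, V\'eron \cite{V} also adds a
stationary solution to a spatially constant one, under a super-additivity
assumption. Moinat and Weber \cite[Section 4]{MW} maximize the product of $u$
and a weight built by inverting a function derived from the nonlinearity, under
differential conditions on the latter.

The proof below constructs no function adapted to the nonlinearity, treats all
$m$ at once, and serves for Theorems 1, 3 and 4. Its underlying idea, to add up
the distances over which a solution doubles, is known. It belongs to the
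tradition of Landis's growth lemmas; see Kondrat'ev and Landis \cite{KL} and,
for a recent elliptic instance, Sirakov and Sobral \cite[Proposition 5.1]{SS}.
The closest parabolic argument we know is that of Kon'kov
\cite[Lemmas 3.1--3.3]{Ko}, in a study of decay as $t\to\infty$. He compares the
solution with cut-off functions on nested cylinders, obtains three alternative
growth estimates, and sums them over geometrically spaced levels. We follow a
sequence of points instead, as in the doubling lemma of Pol\'a\v cik, Quittner
and Souplet \cite{PQS}. The simplification comes from taking each point to be a
maximum point of the solution minus a paraboloid, which makes the doubling a
one-line computation.

Applying a local bound to the difference of two solutions, as we do for
Theorem 3, goes back at least to Brezis \cite{B}. For Theorem 2 we keep
Pinsky's observation \cite[(4.9)]{P} that subtracting from $W$ a solution of
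the equation with nonlinearity $G$ produces a subsolution. By using such a
subsolution as boundary data, we avoid his two-parameter family of forced
problems.

Theorem 1 is proved in Section 2, using only calculus. Theorems 3 and 4 are
proved in Section 3, and Theorem 2 in Section 4. The only results quoted are
two textbook facts on parabolic equations in bounded domains, which are needed
when a solution has to be constructed.

\section{Proof of Theorem 1}

Put $P=\partial_t-L$. If $v$ is $C^{2,1}$ near $(y,\tau)$, and
$v(x,t)\le v(y,\tau)$ for all nearby $(x,t)$ with $t\le\tau$, then $v_t\ge0$,
$\nabla v=0$ and $D^2v\le0$ at $(y,\tau)$. Hence
\[
Pv(y,\tau)\ge0.\tag{2.1}
\]

The function $\ell$ in (1.2) is positive and increasing on some interval
$[2^{k_0},\infty)$. Also $\sum_{j\ge k_0}1/\ell(2^j)<\infty$ by the integral
test, since $1/(s\ell(s))$ is the derivative of
$-\frac2\epsilon(\log^{(m+1)}s)^{-\epsilon/2}$. Given $K>0$, put
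\[
r_j=\frac{\sqrt K}{\ell(2^j)},\qquad \rho_k=\sum_{j\ge k}r_j ,
\]
so that $\rho_k\to0$ as $k\to\infty$.

\begin{lemma}
Let $B$ be the closed unit ball centered at $y$, let $K>1+2\tr a+2|b|$ on $B$,
and let $k\ge k_0$ satisfy $\rho_k<1$. Suppose that $w$ is continuous on
$B\times[0,\infty)$, is $C^{2,1}$ in the interior, and satisfies
\[
Pw\le-w\,\ell(w)^2\quad\text{at interior points where }w\ge2^k.\tag{2.2}
\]
Then $w(y,\tau)<2^k$ in each of the following cases:
\[
\text{\rm(i) }\ \tau>\rho_k^2;\qquad\qquad
\text{\rm(ii) }\ \tau\ge0\text{ and }w(\cdot,0)<2^k\text{ on }B.
\]
\end{lemma}

\begin{proof}
Suppose that $w(y,\tau)\ge2^k$. Starting from $(y_k,t_k)=(y,\tau)$, we find
points $(y_j,t_j)\in B\times[0,\tau]$, $j\ge k$, such that
\[
w(y_j,t_j)\ge2^j,\qquad |y_{j+1}-y_j|\le r_j,\qquad 0\le t_j-t_{j+1}\le r_j^2 .
\]
This is a contradiction, because $w$ is bounded on $B\times[0,\tau]$.

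Given the points up to $(y_j,t_j)$, let
\[
p(x,t)=\frac{|x-y_j|^2+t_j-t}{r_j^2},\qquad
D=\{(x,t):0\le t\le t_j,\ p(x,t)\le1\}.
\]
On the compact set $D$ we have $|x-y|\le\rho_k<1$ and $t\ge\tau-\rho_k^2$. Let
$(y_{j+1},t_{j+1})$ be a maximum point of $w-2^jp$ on $D$. The value of this
function at $(y_j,t_j)$ is at least $2^j$, so
\[
w\ge2^j(1+p)\ge2^j\quad\text{at }(y_{j+1},t_{j+1}).\tag{2.3}
\]
We have $t_{j+1}>0$: in case (i) because $t_{j+1}\ge\tau-\rho_k^2$, and in case
(ii) by (2.3). If $p<1$ at $(y_{j+1},t_{j+1})$, then (2.1) applies there to
$w-2^jp$ and gives
\[
Pw\ge2^jPp=-\frac{2^j}{r_j^2}\big(1+2\tr a+2b\cdot(y_{j+1}-y_j)\big)
>-2^j\ell(2^j)^2\ge-w\,\ell(w)^2,
\]
contrary to (2.2). So $p=1$ at this point, and (2.3) gives
$w(y_{j+1},t_{j+1})\ge2^{j+1}$.
\end{proof}

To prove Theorem 1, fix an integer $R\ge1$. Take $K>1+2\tr a+2|b|$ on
$\{|x|\le R+1\}$, and take the function $\ell$ which (F-2) provides for the
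radius $R+1$. Choose $k=k(R)\ge k_0$ so large that $\rho_k<1/R$ and
$F_{R+1}(s)\le-s\ell(s)^2$ for $s\ge2^k$. By Lemma 1(i), every solution of
(1.1) satisfies
\[
u(x,t)<2^{k(R)},\quad\text{for }|x|\le R\text{ and }t\ge1/R .
\]
Let $\mu$ be a continuous function on $[0,\infty)$ with $\mu\ge2^{k(R)}$ on
$[R-1,R]$ for each $R$. Then $M(x,t)=\mu(|x|+1/t)$ is the required bound. \qed

\begin{remark}
The proof is unchanged if $s\ell(s)^2$ is replaced by any positive
nondecreasing function $h$, with $r_j=(K2^j/h(2^j))^{1/2}$, as long as
$\sum r_j<\infty$. This is equivalent to $\int^\infty(sh(s))^{-1/2}ds<\infty$,
which is a form of the Keller--Osserman condition.
\end{remark}

\section{Proofs of Theorems 3 and 4}

Under (L-1), a change of scale makes Lemma 1 uniform in space.

\begin{lemma}
Assume (L-1). Let $w$ be continuous on $\R^n\times[0,\infty)$ and $C^{2,1}$ for
$t>0$. Suppose that for some $s_0$, we have $Pw\le-w\ell(w)^2$ wherever $t>0$
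and $w\ge s_0$. Then $w$ is bounded above on $\R^n\times[1,\infty)$. If
$w(\cdot,0)=0$, then $w$ is bounded above on $\R^n\times[0,\infty)$.
\end{lemma}

\begin{proof}
Fix $y\in\R^n$ and let $\lambda=1+|y|$. The function
$(\xi,t)\mapsto w(y+\lambda\xi,t)$ satisfies the same inequality for the
operator with coefficients $\lambda^{-2}a(y+\lambda\xi)$ and
$\lambda^{-1}b(y+\lambda\xi)$. For $|\xi|\le1$ we have
$1+|y+\lambda\xi|\le2\lambda$, so these coefficients are bounded by $4CI$ and
$2C$ respectively. Thus Lemma 1 applies on $\{|\xi|\le1\}$ with $K=2+(8n+4)C$
and with $k$ independent of $y$. Its two cases give the two assertions.
\end{proof}

Theorem 4 follows on taking $w(x,t)=W(x)$, since $PW=f(x,W)\le F(W)$. \qed

\medskip
We turn to the uniqueness assertions of Theorem 3. For the first, let $w$ be a
solution of (1.1) with $g=0$, and put $E=F$. For the second, let $w=u_1-u_2$ be
the difference of two solutions with the same initial data, and put $E=G$. In
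both cases
\[
w(\cdot,0)=0,\qquad Pw\le E(w)\ \text{ wherever }w>0,
\]
and it suffices to prove that $w\le0$. By hypothesis $E(s)\le-s\ell(s)^2$ for
large $s$, so $w$ is bounded above by Lemma 2.

What remains is the usual argument for bounded subsolutions. Since $E$ is
bounded above, (F-3) or (1.4) gives a constant $C_0$ with $E(s)\le C_0s$ for
all $s>0$. By (L-1), $L(1+|x|^2)\le C_1(1+|x|^2)$ for some $C_1>0$. Let
$\beta=C_0+C_1+1$, let $\delta,T>0$, and put
\[
v=e^{-\beta t}w-\delta(1+|x|^2).
\]
If $v$ is positive somewhere in $\R^n\times[0,T]$, then it attains a positive
maximum on this set, at a point with $t>0$. At that point
$e^{-\beta t}w>\delta(1+|x|^2)$, so
\[
Pv\le(C_0-\beta)e^{-\beta t}w+C_1\delta(1+|x|^2)\le-e^{-\beta t}w<0,
\]
contrary to (2.1). Hence $v\le0$. As $\delta$ and $T$ are arbitrary, $w\le0$.
This proves uniqueness.

\medskip
For existence we use two standard facts; see \cite[Chapters 3 and 7]{F},
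\cite[Chapter IV]{LSU} and \cite[Chapter 2]{Pao}.
\begin{itemize}
\item[(A)] Assume (F-1) and $f(x,0)=0$. Let $\Omega$ be an open ball and let
$\phi\ge0$ be continuous on $\bar\Omega\times[0,\infty)$. Then $Pu=f(x,u)$ has
a nonnegative solution in
$C^{2,1}(\Omega\times(0,\infty))\cap C(\bar\Omega\times[0,\infty))$ which
equals $\phi$ on the parabolic boundary.
\item[(B)] A locally uniformly bounded sequence of nonnegative solutions of
$Pu=f(x,u)$ on an open set has a subsequence which converges locally uniformly
to a $C^{2,1}$ solution.
\end{itemize}
Fact (A) is the method of lower and upper solutions, applied on each interval
$[0,T]$ to $0$ and $\max\phi+t\sup f$. Continuous data are reached from smooth
data by uniform approximation. Fact (B) expresses the interior $L^p$ and
Schauder estimates.

The case $z=0$ of the next lemma completes the proof of Theorem 3. The general
case is needed for Theorem 2.

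\begin{lemma}
Assume (F-1), (F-2) and $f(x,0)=0$. Let $z\ge0$ be continuous on
$\R^n\times[0,\infty)$. Suppose that on the open set $\{t>0,\ z>0\}$, the
function $z$ is $C^{2,1}$ and $Pz\le f(x,z)$. Then for every continuous
$g\ge z(\cdot,0)$, problem (1.1) has a solution $u\ge z$.
\end{lemma}

\begin{proof}
Let $u_i$ be given by (A) with $\Omega=\{|x|<i\}$ and $\phi=\max(g,z)$. Fix
$T$, and let $\Lambda$ be a Lipschitz constant for $f(x,\cdot)$,
$x\in\bar\Omega$, on an interval containing the values of $z$ and $u_i$ on
$\bar\Omega\times[0,T]$. A positive maximum of $v=e^{-(\Lambda+1)t}(z-u_i)$ on
this cylinder would lie off the parabolic boundary, at a point where $z>0$.
There $Pv\le-v<0$, contrary to (2.1). So $u_i\ge z$.

Given $R$, choose $k$ as in the proof of Theorem 1, and so large that $g<2^k$
on $\{|x|\le R+1\}$. By Lemma 1(ii), $u_i<2^k$ on
$\{|x|\le R\}\times[0,\infty)$ for all $i>R+1$. By (B) and a diagonal argument,
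a subsequence converges on $\R^n\times(0,\infty)$ to a solution $u\ge z$ of
$Pu=f(x,u)$.

To check the initial condition, fix $y\in\R^n$ and $\eta>0$. For large $i$, both
$u_i$ and $Pu_i=f(x,u_i)$ are bounded on $\{|x-y|\le1\}\times(0,1]$, uniformly
in $i$. Choose first $A$ and then $A'$ large, independently of $i$, so that the
two functions
\[
v_\pm=\pm(u_i-g(y))-\eta-A|x-y|^2-A't
\]
are nonpositive on the parabolic boundary of this cylinder and satisfy
$Pv_\pm<0$ in it. By (2.1), $v_\pm\le0$ throughout. In the limit,
$|u-g(y)|\le\eta+A|x-y|^2+A't$. Hence $u(x,t)\to g(y)$ as $(x,t)\to(y,0)$.
\end{proof}

The following example shows that (1.4) is needed. It is not used in any proof.

\begin{example}
Let $n=1$ and $L=d^2/dx^2$. Take a smooth $q\ge1$ such that $q-1$ has compact
support in $(-\infty,0)$ and $\kappa=\max(-q'')\ge9$. With $N=\max(2,\max q)$,
define
\[
f(x,s)=-q''(x)\min(s,1)+\min\big(9,\,4x_+^4(s-1)_+\big)-(s-N)_+^2 .
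\]
Then
\[
F(s)=\kappa\min(s,1)-(s-N)_+^2,\qquad G(s)\le\max|q''|+9-(s-N)_+^2 .
\]
So all the hypotheses of Theorem 3 hold, apart from (1.4). The function $q$ is
a stationary solution. Let $\sigma=(1-e^{-t}-1/x)_+$ for $x>0$ and $\sigma=0$
for $x\le0$, and consider the $C^2$ function $z=q+\sigma^3$. Where $\sigma=0$
we have $Pz=f(x,z)$. Where $\sigma>0$ we have $x>1$, $q=1$ and $\sigma<1$, so
\[
Pz\le9\sigma^2-6x^{-4}\sigma\le\min(9,\,4x^4\sigma^3)=f(x,z),
\]
because $4x^4\sigma^3+6x^{-4}\sigma\ge2\sqrt{24}\,\sigma^2\ge9\sigma^2$.
Lemma 3 now gives a solution $u\ge z$ with initial data $q$, and this solution
differs from $q$.
\end{example}

\section{Proof of Theorem 2}

Since $G(0)=0$, condition (F-4a) shows that $c_0\ge0$ exists and that $G<0$ on
$(c_0,\infty)$. The integral $\int_s^\infty dr/(-G(r))$ is finite for $s>c_0$.
It tends to $\infty$ as $s\downarrow c_0$, because $G$ is Lipschitz near $c_0$.
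Its inverse function $v:(0,\infty)\to(c_0,\infty)$ therefore satisfies
\[
v'=G(v),\qquad \lim_{t\downarrow0}v(t)=\infty,\qquad
\lim_{t\to\infty}v(t)=c_0 .
\]

Let $W$ solve (1.3). Put $z(x,t)=(W(x)-v(t))_+$ for $t>0$, and $z(x,0)=0$.
Since $W$ is locally bounded, $z$ is continuous on $\R^n\times[0,\infty)$.
Where $z>0$ we have $W=z+v$, so by the definition of $G$,
\[
Pz=f(x,z+v)-G(v)\le f(x,z).
\]
By Lemma 3, problem (1.1) with $g=0$ has a solution $u\ge z$. By hypothesis
$u\equiv0$. Hence $W(x)\le v(t)$ for all $x$ and all $t>0$, and letting
$t\to\infty$ gives $W\le c_0$. \qed

\end{document}
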